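\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[Nonlinear Fields for Causal Variational Principles]{Nonlinear Fields for Causal Variational Principles: The Cauchy Problem and its Continuum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}
\newtheorem{Example}[Def]{Example}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\s}{\mathfrak{s}}
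\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{\bar{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\en}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{abstract}
The Cauchy problem for the full nonlinear Euler-Lagrange equations of a causal variational principle is solved near a family of discrete periodic minimizers. The minimizers are assumed to be non-degenerate, and their linearized field equations to be hyperbolic for long waves. We show that minimality then forces the macroscopic action to be the square of a quasilinear symmetric hyperbolic system. Smooth solutions of this system, of any amplitude and throughout their lifespan, are limits of exact solutions of the Euler-Lagrange equations. The exact solutions are local minimizers in time strips of macroscopic width. They are unique and propagate with finite speed, up to errors which decay faster than any power of the microscopic length scale.
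\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Causal variational principles are the mathematical core of the theory of causal fermion systems (see the textbooks~\cite{cfs, intro}). One minimizes an action
\[ \mathcal{S}(\rho) = \int_\F d\rho(x) \int_\F d\rho(y)\: \L(x,y) \]
among measures of given volume, and the support of a minimizer is interpreted as space-time. Such a theory is predictive only if its Euler-Lagrange (EL) equations determine the future from initial data, with signals traveling at finite speed. This is far from evident. The action is bounded from below, as in an elliptic problem, the equations are nonlocal in time, and the unknown is space-time itself.

Finster and Grotz~\cite{cauchy} proved abstract existence and uniqueness results for an initial value problem on compact metric spaces. Dappiaggi and Finster~\cite{linhyp} brought in hyperbolic methods. They treated the {\em linearized} field equations, assuming positivity of certain energies. They left open the nonlinear problem, as well as the question how this positivity is related to minimality. The linear theory was continued in~\cite{kraus, lottner, minkowski}. On the nonlinear side there is a formal perturbation expansion~\cite{perturb}, and there are derivations of field equations from the EL equations for a given ansatz or an assumed minimizer~\cite{cfs, curved, einstein}. None of these works constructs exact solutions from macroscopic initial data.

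Here we solve the nonlinear problem for space-times with a discrete, periodic microstructure (for results indicating that minimizers tend to be discrete see~\cite{support}). We start from a family of periodic minimizers~$\rho_a$, the {\em vacua}, labelled by~$a \in \A \subset \R^p$. An interacting space-time resembles a vacuum near each point, but the parameter~$a$ changes by an amount of order one over~$1/\eps$ lattice cells. Apart from non-degeneracy we make one assumption, which concerns only the linearized field equations in the vacua: their long waves should be those of a symmetric hyperbolic system~$E^\mu(a)\, \partial_\mu$ with constant multiplicities (Definitions~\ref{defnondeg} and~\ref{defhyp}). We impose no condition on the nonlinear terms. We obtain the following results.
\begin{itemize}[leftmargin=2em]
\item[(1)] {\em Minimality determines the interaction.} Up to a null Lagrangian, the macroscopic action is a perfect square (Theorem~\ref{thmsquare}), which vanishes precisely on the solutions of the quasilinear system
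\beq \label{qlin}
E^\mu(a)\, \partial_\mu a = 0 \:.
\eeq
\item[(2)] {\em Second variations provide the energy estimates.} These estimates hold for all wavelengths down to the lattice scale (Proposition~\ref{prpgarding} and Theorem~\ref{thmapriori}). Thus no restriction of the test jets is needed.
\item[(3)] {\em The nonlinear Cauchy problem is well-posed} (Theorem~\ref{thmmain}). Initial data in a surface layer which are compatible with~\eqref{qlin} to leading order give rise to an exact solution of the EL equations. The data need not be small, and the solution exists for as long as that of~\eqref{qlin} remains smooth. It is a strict local minimizer in time strips of macroscopic width. Among slowly varying solutions it is unique and causal up to~$O(\eps^\infty)$. As in general relativity, the causal cones depend on the solution.
\end{itemize}
Every system of conservation laws with a strictly convex entropy and constant multiplicities, such as the compressible Euler equations, occurs in this way (Example~\ref{example}). Our hypotheses have not been verified for the specific Lagrangian of causal fermion systems.

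The strategy of combining accurate approximate solutions with a linear stability estimate goes back to Strang~\cite{strang}. It is also the basis for the justification of the Cauchy-Born rule in crystals by E and Ming~\cite{eming} and by Ortner and Theil~\cite{ortner}. There the symbol of the second variation is bounded from below by~$c\,|\xi|^2$. In our problem time is one of the lattice directions, so that such a bound would exclude all waves. The main work is therefore to handle a second variation whose principal symbol vanishes to second order on the characteristic cones. Our non-degeneracy condition is an analog of Kreiss' dissipativity condition for difference schemes~\cite{kreiss}. We also borrow the use of discrete null Lagrangians from~\cite{friesecke}, and the method of proving estimates by contradiction with defect measures from~\cite{burq}. The idea of basing energy estimates on second variations appears in~\cite[Section~3.3]{linhyp}.

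Section~\ref{secprelim} fixes the setting and the hypotheses. Sections~\ref{secsquare}, \ref{secenergy} and~\ref{seccauchy} prove~(1), (2) and~(3), respectively. Section~\ref{secoutlook} contains examples and discusses what remains open.

\section{Preliminaries} \label{secprelim}
\subsection{Periodic Causal Variational Principles}
Let~$\F$ be a smooth manifold on which~$\Z^{1+d}$, $d \geq 1$, acts smoothly, freely, properly and with compact quotient. We write the action as~$x \mapsto x+n$ and fix an invariant Riemannian metric. The {\em Lagrangian}~$\L : \F \times \F \rightarrow \R^+_0$ is continuous, symmetric and invariant under simultaneous translations. It has {\em compact range}: for~$x$ in a compact set, $\L(x,.)$ is supported in a fixed compact set.

Given~$\s>0$, a Radon measure~$\rho$ and a compactly supported signed measure~$\nu$ with~$\rho+\nu \geq 0$, we set
\[ \ell(x) = \int_\F \L(x,y)\, d\rho(y) - \s \:,\qquad
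\J_\rho(\nu) = \int_\F \ell\, d\nu + \frac{1}{2} \iint \L(x,y)\, d\nu(x)\, d\nu(y) \:. \]
If~$\nu(\F)=0$, then~$2\J_\rho(\nu)$ is the change of the action. The measure~$\rho$ is a {\em minimizer} if this change is always non-negative. The {\em EL equations} are (see~\cite{jet})
\beq \label{EL}
\ell|_M \equiv \inf_\F \ell = 0 \:, \qquad \text{where } M := \supp \rho \:.
\eeq
The {\em weak EL equations} state that~$\ell$ and its derivative vanish on~$M$.

\begin{Def}
A {\bf family of vacua} consists of minimizers
\[ \rho_a = \sum_{n \in \Z^{1+d}} \sum_{i=1}^q m_i(a)\, \delta_{x_i(a)+n} \:, \qquad a \in \A \:, \]
which satisfy~\eqref{EL} for the same~$\s$. Here~$\A \subset \R^p$ is open and convex, the points $x_i(a)+n$ are distinct, the map~$(m_i,x_i)_i : \A \rightarrow (\R^+ \times \F)^q$ is a smooth embedding, and~$\L$ is smooth near~$M_a \times M_a$ for every~$a$.
\end{Def}

We choose tubular coordinates~$u=(a,b)$ on~$(\R^+ \times \F)^q$ in which the vacua are given by~$b=0$. A {\em configuration}~$u=(u_n)_{n \in \Z^{1+d}}$ describes the measure
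\[ \rho[u] = \sum_{n,i} m_i(u_n)\, \delta_{x_i(u_n)+n} \:. \]
We only consider configurations which, within the range of~$\L$ around any cell, are close to a vacuum. The formal expression~$\frac{1}{2} \mathcal{S}(\rho[u]) - \s\, \rho[u](\F)$ is the sum over~$n$ of the smooth densities
\[ W = \frac{1}{2} \sum_{n',i,j} m_i(u_n)\, m_j(u_{n'})\, \L\big(x_i(u_n)+n,\, x_j(u_{n'})+n' \big) - \s \sum_i m_i(u_n) \:. \]
We denote the gradient of this sum by~$\E(u)$ and its Hessian by~$\Delta_u$. The equation~$\E(u)_n=0$ says precisely that the weak EL equations hold at the atoms of the cell~$n$. At a solution, $\Delta_u$ is the {\em linearized field operator} of~\cite{jet, linhyp}, written in our coordinates. We write variations of~$u=(a,b)$ as~$w=(v,z)$, and~$\|.\|$ is the $\ell^2$-norm.

\subsection{Non-Degeneracy and Hyperbolicity}
In the vacuum~$\rho_a$, the linearized field operator is a convolution. Its symbol~$\Delta_a(\xi)$ is a Hermitian matrix, $2\pi$-periodic in~$\xi=(\omega,k) \in \R \times \R^d$. We always take~$\xi \in [-\pi,\pi]^{1+d}$ in estimates. Since all vacua are critical, $\Delta_a(0)$ annihilates the vectors~$(v,0)$.

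\begin{Def} \label{defnondeg}
The family of vacua is {\bf non-degenerate} if the following conditions hold for all~$a$, with a locally uniform constant~$c>0$:
\begin{itemize}[leftmargin=2.5em]
\item[\rm(i)] $\ell_a>0$ outside~$M_a$, and the Hessian of~$\ell_a$ is positive definite on~$M_a$.
\item[\rm(ii)] $\ker \Delta_a(0) = \{(v,0)\}$ and~$\Delta_a(\xi) \geq c\, |\xi|^4$.
\end{itemize}
\end{Def} \noindent
In this case the block~$\Delta^{zz}_a(\xi)$ is positive definite for all~$\xi$. We eliminate~$z$ by forming the Schur complement
\beq \label{Hdef}
\la v, H_a(\xi)\, v \ra := \min_z \big\la (v,z), \Delta_a(\xi)\, (v,z) \big\ra \geq c\, |\xi|^4\, |v|^2 \:.
\eeq
As~$H_a \geq 0$ and~$H_a(0)=0$, the Taylor expansion reads~$H_a = H_a^{(2)} + H_a^{(3)} + O(|\xi|^4)$. The matrix~$H_a^{(2)}$ is real, because~$H_a(-\xi)= \overline{H_a(\xi)}$. Its kernel describes the linearized waves in the limit of long wavelengths.

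\begin{Def} \label{defhyp}
The family of vacua is {\bf hyperbolic} if there are smooth real symmetric matrices~$E^0(a), \ldots, E^d(a)$, with~$E^0$ positive definite, such that
\[ \ker H^{(2)}_a(\xi) = \ker \big( E^\mu(a)\, \xi_\mu \big) \qquad \text{for all~$a \in \A$ and~$\xi \in \R^{1+d}$} \:, \]
and such that the eigenvalues of~$(E^0)^{-1} E^j k_j$ have constant multiplicities for~$a \in \A$ and~$k \neq 0$.
\end{Def} \noindent
Since~$H_a(\lambda \xi) \geq 0$ for both signs of~$\lambda$, we have
\beq \label{H3}
\la v, H^{(3)}_a(\xi)\, v \ra = 0 \qquad \text{for all complex~$v \in \ker H^{(2)}_a(\xi)$} \:.
\eeq
Hence the exponent four in Definition~\ref{defnondeg} is the smallest one compatible with the existence of waves. {\em From now on we are given a non-degenerate hyperbolic family of vacua.} In all estimates, $a$ ranges over a compact convex subset of~$\A$, and constants are independent of~$\eps$.

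\subsection{Notation and Standard Tools} \label{sectools}
The macroscopic coordinates are~$x=(t,\vec{x})=\eps n$. For smooth functions of~$x$ we write~$f^\eps=O(\eps^k)$ if~$\eps^{-k} f^\eps$ and all its derivatives are bounded uniformly in~$\eps$, and~$O(\eps^\infty)$ if this holds for every~$k$. We use the differences
\[ D_\mu f_n = f_n - f_{n-e_\mu} \:,\qquad \Dc_\mu f_n = \tfrac{1}{2} \big( f_{n+e_\mu} - f_{n-e_\mu} \big) \:,\qquad \Lambda = \Big( \sum\nolimits_\mu D_\mu^* D_\mu \Big)^{1/2} . \]
The symbol~$\Lambda(\xi)$ is comparable to~$|\xi|$. We rely on three standard results.
\begin{itemize}[leftmargin=3em]
\item[(T1)] A quasilinear symmetric hyperbolic system has a unique smooth local solution for smooth data which are constant outside a compact set. A linear one with smooth coefficients, constant outside a compact set, is solvable on every bounded time interval, with bounds in all Sobolev norms. In both cases the propagation speed is finite~\cite{friedrichs, kato}.
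\item[(T2)] If~$J$ and~$Z$ are Hermitian matrices with~$\tau^2 + 2\tau J + Z \geq 0$ for all~$\tau \in \R$, then there is a matrix~$X$ with~$X+X^*=2J$ and~$X^*X=Z$. This is the Fej\'er-Riesz factorization of matrix polynomials~\cite{glr}.
\item[(T3)] A bounded family~$\Phi_h$ of vector-valued $L^2$-functions has, along a subsequence $h \rightarrow 0$, a {\em defect measure}. This is a positive semi-definite matrix measure~$\mu$ with~$\la \Phi_h, \Op_h(\sigma) \Phi_h \ra \rightarrow \int \tr(\sigma\, d\mu)$ for all test symbols~$\sigma(x,\zeta)$, where~$\Op_h(\sigma) = \sigma(x,-ih\partial)$; see~\cite{gmmp, zworski}.
\end{itemize}

\section{Minimality and the Macroscopic Action} \label{secsquare}
\subsection{Expansion of the Action}
\begin{Lemma} \label{lemmaA}
There is a smooth invertible matrix~$N(a)$ such that, setting~$A^\mu := N E^\mu$ and~$A(\xi) := A^\mu \xi_\mu$, one has~$H^{(2)}(\xi) = A(\xi)^T A(\xi)$.
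\end{Lemma}
\begin{proof} The matrix~$g := H^{(2)}(1,0)$ is positive definite. With~$N := g^{1/2} (E^0)^{-1}$ we have $H^{(2)} - A^T A = \omega Y_1(k) + Y_0(k)$ with symmetric~$Y_0$ and~$Y_1$. For fixed~$k$, the kernels of~$A(\omega,k)$, $\omega \in \R$, span~$\R^p$. Let~$v$ be in such a kernel. Then~$(\omega Y_1+Y_0)v=0$. Moreover~$\la v, Y_1 v \ra=0$, because~$\la v, H^{(2)}(.,k) v \ra$ is minimal at~$\omega$. If~$v'$ belongs to a different root~$\omega'$, then~$(\omega-\omega') \la v', Y_1 v \ra = 0$. Hence~$Y_1=0$, and consequently~$Y_0=0$.
\end{proof}

We call the translates of~$D^\alpha a$, $|\alpha| \geq 1$, {\em elementary variables of weight~$|\alpha|$}, and the translates of~$D^\alpha b$ elementary variables of weight~$|\alpha|+1$. A {\em remainder} is a finite sum of terms~$f\, X_1 \cdots X_l$ with~$l \geq 2$, where the~$X_i$ are components of elementary variables of total weight at least three, and~$f$ is a smooth function of finitely many~$u_{n+n'}$. We write~$W \simeq W'$ if two densities differ by a constant, a remainder and a null Lagrangian~$D_\mu \Theta^\mu$. Constants and null Lagrangians affect neither~$\E$ nor~$\J$.

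\begin{Lemma} \label{lemmaexpand}
After a substitution~$b \rightarrow b + \kappa^\mu(a) D_\mu a$ with smooth matrices~$\kappa^\mu$,
\beq \label{Wpre}
W \simeq \frac{1}{2}\, \big| A^\mu(a)\, \Dc_\mu a \big|^2 + \frac{1}{2}\, B^{\mu \nu}(a)\big(\Dc_\mu a, \Dc_\nu a \big) + \frac{1}{2}\, \la b, K(a)\, b \ra \:,
\eeq
where~$K$ is positive definite and the~$B^{\mu \nu}=-B^{\nu \mu}$ are two-forms on~$\A$. In the new variables, $\Delta^{zv}_a(\xi) = O(|\xi|^2)$.
\end{Lemma}
\begin{proof} We expand~$W$ about the constant configuration~$(a_n,0)$. Every elementary variable is a linear combination of~$\Dc_\mu a_n$, $b_n$ and variables of weight at least two. The latter have the form~$D_\mu X$ with~$X$ elementary, so that summation by parts removes the terms linear in them. Thus
\[ W \simeq W_0(a) + \theta^\mu(a)\, \Dc_\mu a + \pi(a)\, b + \big( \text{quadratic form in~$\Dc a$ and~$b$} \big) \:. \]
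Since the vacua are critical, $W_0$ is constant and~$\pi=0$. The term of~$\Delta^{vv}_a(\xi)$ linear in~$\xi$ is given by~$i \xi_\mu\, d\theta^\mu$, and it vanishes by positivity. Hence~$\theta^\mu = d\phi^\mu$ and $\theta^\mu \Dc_\mu a \simeq \Dc_\mu(\phi^\mu(a)) \simeq 0$.

The coefficient~$K=\Delta^{zz}_a(0)$ of the term quadratic in~$b$ is positive definite. Completing the square, we obtain the substitution and the density $\frac{1}{2} C^{\mu \nu}(\Dc_\mu a, \Dc_\nu a) + \frac{1}{2} \la b, Kb \ra$ with~$C^{\mu \nu}(v,v') = C^{\nu \mu}(v',v)$. The substitution preserves the class of remainders and does not change~$H_a$. A remainder contributes terms of order~$|\xi|^3$, $|\xi|^2$ and~$|\xi|$ to the blocks~$\Delta^{vv}_a$, $\Delta_a^{zv}$ and~$\Delta_a^{zz}$, respectively. Therefore~$C^{\mu \nu} \xi_\mu \xi_\nu = H^{(2)}(\xi)$. By Lemma~\ref{lemmaA}, the bilinear forms~$B^{\mu \nu} := C^{\mu \nu} - \la A^\mu\, ., A^\nu\, . \ra$ are antisymmetric in~$\mu, \nu$, and hence also in their arguments.
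\end{proof}

We use the new variables from now on. The substitution is a bijection on configurations which involves only backward differences. Hence it preserves the property of a variation to vanish for~$n^0 \leq 0$. Moreover, the new equations~$\E(u)_n=0$ for~$0 < n^0 \leq n_1$ imply the original ones for~$0<n^0<n_1$.

\begin{Lemma} \label{lemmapos}
If~$\varphi : \R^{1+d} \rightarrow \A$ is smooth and equal to a constant~$a_*$ outside a compact set, then
\beq \label{Ipos}
\int \Big( \big| A^\mu(\varphi)\, \partial_\mu \varphi \big|^2 + B^{\mu \nu}(\varphi)(\partial_\mu \varphi, \partial_\nu \varphi) \Big)\, dx \geq 0 \:.
\eeq
\end{Lemma}
\begin{proof} The inequality~$\J_{\rho_{a_*}}(\nu) \geq 0$ holds without the volume constraint. Indeed, we can restore the volume by multiplying the weights in~$R$ distant cells by a factor~$1+O(1/R)$. Since~$\ell$ vanishes at the atoms, this changes~$\J$ by~$O(1/R)$. For the configuration~$u_n=(\varphi(\eps n),0)$, formula~\eqref{Wpre} shows that~$2 \eps^{d-1} \J$ converges to the integral in~\eqref{Ipos}.
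\end{proof}

\subsection{The Action is a Perfect Square}
The two-forms~$B^{\mu \nu}$ are invisible in the linearized field equations of the vacua. If they were not closed, solutions of~\eqref{qlin} would in general not be critical points of the macroscopic action. Minimality rules this out.

\begin{Thm} {\bf{(perfect square)}} \label{thmsquare}
The two-forms~$B^{\mu \nu}$ are closed, and
\beq \label{Wsquare}
W \simeq \frac{1}{2}\, \big| A^\mu(a)\, \Dc_\mu a \big|^2 + \frac{1}{2}\, \la b, K(a)\, b \ra \:.
\eeq
\end{Thm}
\begin{proof} If the forms are closed, then~$B^{\mu \nu} = d\psi^{\mu \nu}$ with~$\psi^{\mu \nu} = -\psi^{\nu \mu}$. The middle term in~\eqref{Wpre} then differs from~$\Dc_\mu ( \psi^{\mu \nu}(a)\, \Dc_\nu a)$ by a remainder, giving~\eqref{Wsquare}. It remains to prove closedness at a given point~$a_*$.

{\em Step 1: Reduction to two variables.} We consider functions which depend only on~$t = x^0 + \delta x^i$ and~$x=x^l$, where~$i, l \geq 1$ and~$\delta$ is zero or small. For them the integrand in~\eqref{Ipos} has the form
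\[ \big| \tilde{N}(\varphi) \big( \varphi_t + Q(\varphi)\, \varphi_x \big) \big|^2 + B(\varphi)(\varphi_t, \varphi_x) \:, \qquad B = 2\, \big( B^{0l} + \delta B^{il} \big) \:, \]
with~$\tilde{N}$ invertible. The sheets of the characteristic cone are smooth, disjoint and transversal to~$dx^0$. Hence, near~$a_*$, the matrix~$Q$ is diagonalizable with distinct smooth real eigenvalues~$c_j$ and smooth eigenspaces~$V_j$. It suffices to show that the three-form~$\Omega := dB|_{a_*}$ vanishes.

The inequality~\eqref{Ipos} also holds for the integral over a period if~$\varphi$ is doubly periodic, or if it is periodic in one linear coordinate and equal to~$a_*$ for large values of the other. To see this, cut off~$\varphi-a_*$ on a large box; the boundary contribution is of lower order.

{\em Step 2: Three different eigenspaces.} Let~$v_1, v_2, v_3$ be eigenvectors of~$Q(a_*)$ with distinct eigenvalues~$c_1, c_2, c_3$. We choose phases~$\theta_j = \alpha_j (x-c_j t)$ with~$\alpha_j \neq 0$ and $\theta_1+\theta_2+\theta_3=0$, and set~$\varphi = a_* + r \psi$ with~$\psi = \sum_j v_j \cos \theta_j$. The square is of order~$r^4$. After integration by parts, the mean of the $B$-term is~$r^3/3$ times the mean of~$\Omega(\psi, \psi_t, \psi_x)$, up to~$O(r^4)$. This equals
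\[ -\frac{r^3}{4}\; \frac{\partial(\theta_2, \theta_3)}{\partial(t,x)}\; \Omega(v_1,v_2,v_3) + O(r^4) \:. \]
As~$r$ can have either sign, $\Omega(v_1,v_2,v_3)=0$.

{\em Step 3: A fast wave on a slow background.} Fix~$j$ and set~$y = x-c_j(a_*)\, t$. Let~$s$ be a second linear coordinate. The integrand becomes
\[ |P(\varphi)\, \varphi_s + R(\varphi)\, \varphi_y|^2 + c\, B(\varphi)(\varphi_s, \varphi_y) \]
with a constant~$c \neq 0$. There is a smooth function~$\sigma$ with~$\sigma(a_*)=0$ such that~$V_j(a)$ is the kernel of~$R(a)+\sigma(a) P(a)$. We choose smooth sections~$e_1, e_2$ of~$V_j$, a $2\pi$-periodic function~$z(\theta)$, a compactly supported function~$f(s)$, and a curve~$\gamma(s)$ near~$a_*$ which equals~$a_*$ for large~$|s|$. We test with
\begin{gather*}
\varphi = \gamma + \lambda^{-1/2} f\, e + \lambda^{-1} f^2\, z(\theta) \:, \qquad \text{where} \\
e = e_1(\gamma) \cos \theta + e_2(\gamma) \sin \theta \:, \qquad \theta = \lambda \Big( y + \int^s \sigma(\gamma) \Big) \:.
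\end{gather*}
In~$P \varphi_s + R \varphi_y$, the term of order~$\lambda^{1/2}$ cancels. As~$\lambda \rightarrow \infty$, what remains is
\[ P(\gamma)\, \gamma' + f^2\, \mathsf{n} \:, \qquad \mathsf{n} := (\partial_e R + \sigma\, \partial_e P)\, e_\theta + (R+\sigma P)\, z_\theta \:. \]
The $B$-term consists of~$B(\gamma)(\gamma', \varphi_y)$, whose $\theta$-mean is zero, and of
\[ f^2\, (\partial_e B)(\gamma', e_\theta) + B\big( \partial_s(fe), f e_\theta \big) + O(\lambda^{-1/2}) \:, \]
where~$\partial_s$ is taken at fixed~$\theta$. The mean of the first two summands is
\[ \frac{1}{2}\, \frac{d}{ds} B(fe_1, fe_2) - \frac{1}{2}\, f^2\, dB(\gamma', e_1, e_2) \:. \]
After letting~$\lambda \rightarrow \infty$, we put~$\gamma = a_* + r \eta$, replace~$f^2$ by~$r f^2$, divide by~$r^2$ and let~$r \searrow 0$. Given~$X \in \R^p$, we take~$\eta' = f^2 X$ on the support of~$f$. Afterward we let~$\eta$ return to zero so slowly that the cost is arbitrarily small. Evaluating everything at~$a_*$, we conclude that
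\beq \label{key}
\frac{1}{2\pi} \int_0^{2\pi} \big| P X + (\partial_e R)\, e_\theta + R\, z_\theta \big|^2\, d\theta \;\geq\; \frac{c}{2}\; \Omega(X, e_1, e_2) \:.
\eeq

{\em Step 4: Two vectors in the same eigenspace.} For~$l \neq j$ we take~$s = x - c_l(a_*)\, t$. Then~$P$ vanishes on~$V_l$. For~$X \in V_l$, the left side of~\eqref{key} is thus independent of~$X$, whereas the right side is linear in~$X$. Hence~$\Omega(V_l, V_j, V_j)=0$.

{\em Step 5: Three vectors in the same eigenspace.} Now we take~$s=t$, so that~$P=\tilde{N}$ and~$R=\tilde{N}(Q-c_j(a_*))$. Let~$e_1, e_2 \in V_j \cap \ker dc_j$ at~$a_*$. Denoting the spectral projection by~$\Pi_j$, we have~$\Pi_j (\partial_e Q) \Pi_j = (\partial_e c_j)\, \Pi_j = 0$. Therefore~$(\partial_e Q)\, e_\theta$ lies in~$V' := \bigoplus_{l \neq j} V_l$, where~$Q-c_j$ is invertible. We choose~$z$ to cancel its oscillating part, leaving a constant~$v' \in V'$. For~$X = rv - v'$ with~$v \in V_j$, the inequality~\eqref{key} and Step~4 give
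\[ r^2\, |\tilde{N} v|^2 \geq \frac{c\, r}{2}\; \Omega(v, e_1, e_2) \qquad \text{for all~$r \in \R$} \:. \]
Hence~$\Omega(v,e_1,e_2)=0$. Since~$\ker dc_j$ has codimension at most one, $\Omega$ vanishes on~$V_j$. Together with Steps~2 and~4, this shows that~$\Omega=0$.
\end{proof}

\section{Energy Estimates from Second Variations} \label{secenergy}
\subsection{The Linearized Field Operator in an Interacting Space-Time}
Let $\bar{a} : [0,T] \times \R^d \rightarrow \A$ be a smooth solution of~\eqref{qlin} which is constant outside a compact set. By~(T1) it extends as a solution to~$-\delta \leq t \leq T+3\delta$ for some~$\delta>0$. Beyond these times we continue it to a smooth map which is constant outside a compact subset of~$\R^{1+d}$. The linearization of~$A^\mu(a) \partial_\mu a$ at~$\bar{a}$ is
\[ \D = A^\mu(\bar{a})\, \partial_\mu + \Xi \:, \qquad \text{where} \quad \Xi\, v := (\partial_v A^\mu)(\bar{a})\; \partial_\mu \bar{a} \:. \]
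In this section we consider a background~$u_n = (a^\eps(\eps n), \eps \beta^\eps(\eps n))$ with
\beq \label{background}
a^\eps - \bar{a} = O(\eps) \quad \text{and} \quad \beta^\eps = O(\eps)\:, \quad \text{both supported in a fixed compact set.}
\eeq
The variation~$w=(v,z) \in \ell^2$ is always supported in the time strip
\[ \Sigma := \{ n \:|\: 0 < \eps n^0 \leq T+\delta \} \:. \]
Setting~$\bA := A^\mu(\bar{a}(\eps n))\, \Dc_\mu$, we define its {\em energy} by
\[ \en{w}^2 := \|\bA v\|^2 + \|\Lambda^2 v\|^2 + \|z\|^2 \:. \]
The elementary variables of~$w$ are the translates of~$D^\alpha v$ and~$D^\alpha z$, with the same weights as before, except that now the weight zero is allowed.

\begin{Lemma} \label{lemmahess}
For every~$w'=(v',z') \in \ell^2$,
\beq \label{hess}
\begin{split}
\la w', \Delta_u w \ra &= \big\la (\bA + \eps \Xi)\, v', (\bA + \eps \Xi)\, v \big\ra + \la z', K(\bar{a})\, z \ra \\
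&\quad + \sum \la X', c(\bar{a})\, X \ra + \sum \eps^{\max(1,\, 3-j-j')}\, \la X', c^\eps X \ra \:.
\end{split}
\eeq
Here~$X, X'$ run over finitely many elementary variables of~$w, w'$, of weights~$j,j'$. In the first sum~$j,j' \geq 1$ and~$j+j' \geq 3$. The coefficients~$c^\eps(x)$ are~$O(1)$ and supported in a fixed compact set. Omitting~$\Xi$ and the last sum and replacing~$\bar{a}$ by a constant~$a$ gives the operator~$\Delta_a$.
\end{Lemma}
\begin{proof} We differentiate~\eqref{Wsquare} twice. On the background, an elementary variable of weight~$j$ is~$O(\eps^j)$, whereas~$b$ and~$A^\mu(a) \Dc_\mu a$ are~$O(\eps^2)$ near~$\Sigma$. Hence the two squares give the first line, up to terms in the last sum. In a remainder~$f X_1 \cdots X_l$, varying two factors of weights~$j,j'$ leaves a coefficient of order~$\eps^{\max(0,3-j-j')}$. It differs by~$O(\eps)$ from its value in the vacuum~$(\bar{a}(\eps n),0)$. If~$f$ is varied, then at least one factor~$X_i$ remains, and we obtain a term in the last sum.
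\end{proof}

\subsection{A G\aa rding Inequality}
The energy controls~$\bA v$, but not all first differences of~$v$. For this reason one cannot simply freeze the coefficients. Instead, we write the symbol as a sum of squares. Let~$S^k$ be the class of symbols~$\sigma(a,\xi)$ which are periodic, smooth for~$\xi \neq 0$ and satisfy $|\partial_a^\alpha \partial_\xi^\gamma \sigma| \leq C_{\alpha \gamma}\, |\xi|^{k-|\gamma|}$. We write~$\sin \xi := (\sin \xi_\mu)_\mu$.

\begin{Lemma} \label{lemmafactor}
There is a matrix~$Y_0(a,\xi)$, smooth for~$\xi \neq 0$ and positively homogeneous of degree two, such that
\beq \label{Y0}
A^T Y_0 + Y_0^*\, A = H^{(3)} \:.
\eeq
Moreover, there are~$c_0>0$, symbols~$Y, G_1 \in S^2$ and a smooth symbol~$G_2$ with
\beq \label{sos}
\la w, \Delta_a(\xi)\, w \ra = \big| (A(\sin \xi) + Y)\, v \big|^2 + |G_1 v + G_2 z|^2 + c_0 \big( \Lambda(\xi)^4\, |v|^2 + |z|^2 \big) \:.
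\eeq
\end{Lemma}
\begin{proof} Near the origin we use~$s = \sin \xi$ as a coordinate. Then $H = A^T A + H^{(3)} + H^{(4)} + O(|s|^5)$, with all terms evaluated at~$s$. We construct~$Y_0$ such that~\eqref{Y0} holds and
\beq \label{Zpos}
H^{(4)} - Y_0^*\, Y_0 \quad \text{is positive definite on~$\ker A(s)$ for~$s \neq 0$} \:.
\eeq
Both conditions are convex in~$Y_0$. Using a partition of unity and homogeneity, it therefore suffices to work near a point~$(a_0,s_0)$ with~$|s_0|=1$. If~$A$ is invertible there, we take~$Y_0 = \frac{1}{2} (A^T)^{-1} H^{(3)}$.

Otherwise~$s_0$ lies on a characteristic sheet~$\varpi := \omega - \omega_j(a,k) = 0$. By constant multiplicity, $A = C \operatorname{diag}(\varpi, 1)\, U$ in block form, with smooth invertible~$C$ and~$U$. We write~$C$ as an orthogonal matrix times a lower triangular one, and move the latter through the diagonal factor into~$U$. Thus we may assume that~$C$ is orthogonal. By~\eqref{H3},
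\[ H^{(3)} = U^T \begin{pmatrix} 2 \varpi J & H_{21}^* \\ H_{21} & H_{22} \end{pmatrix} U \]
with smooth blocks. Let~$Z$ be the upper left block of~$H^{(4)}$ in the same basis. We evaluate~\eqref{Hdef} at~$s = \lambda s'$, where~$s' = s_0 + \lambda \tau\, (1,0)$, on the vector~$U(s')^{-1} (v_1, -\lambda H_{21} v_1)$. Dividing by~$\lambda^4$ and letting~$\lambda \searrow 0$, we find that at~$(a_0,s_0)$,
\[ \tau^2 + 2 \tau J + Z - H_{21}^* H_{21} \geq c' > 0 \qquad \text{for all~$\tau \in \R$} \:. \]
By~(T2) there is a constant Hermitian matrix~$\Theta$ such that, at this point,
\[ Z - H_{21}^* H_{21} - (J+i\Theta)^* (J+i\Theta) = c' \:. \]
Consequently, both~\eqref{Y0} and~\eqref{Zpos} hold near~$(a_0,s_0)$ for
\[ Y_0 := C \begin{pmatrix} J+i\Theta & 0 \\ H_{21} & H_{22}/2 \end{pmatrix} U \:. \]

By~\eqref{Zpos} and compactness of the sphere, $H^{(4)} - Y_0^* Y_0 + 2 \lambda\, |s|^2 A^T A \geq c\, |s|^4$ for a large constant~$\lambda$. Hence~$F_0 := (1-\lambda |s|^2) A + Y_0$ satisfies~$H - F_0^* F_0 \geq c\, |s|^4/2$ near the origin. We set~$F = \chi F_0$, where~$0 \leq \chi \leq 1$ is supported in this neighborhood and equals one near the origin. Then~$Y := F - A(\sin \xi) \in S^2$. The symbol
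\[ H - F^* F = \chi^2\, (H-F_0^* F_0) + (1-\chi^2)\, H \]
lies in~$S^4$ and is bounded from below by a positive multiple of~$|\xi|^4$. It is the Schur complement of the form~$\la w, \Delta_a w \ra - |Fv|^2$. Since~$\Delta_a^{zv} = O(|\xi|^2)$ and~$\Delta^{zz}_a>0$, this form is at least~$2 c_0 (\Lambda^4 |v|^2 + |z|^2)$ for some~$c_0>0$. We subtract half of this bound and complete the square in~$z$. The part remaining in~$v$ lies in~$S^4$ and is at least~$c_0 \Lambda^4$, so that its square root lies in~$S^2$. This yields~\eqref{sos}.
\end{proof}

\begin{Prp} {\bf{(G\aa rding inequality)}} \label{prpgarding}
For small~$\eps$,
\[ \la w, \Delta_u w \ra \geq c\, \en{w}^2 - C \eps^2\, \|v\|^2 \:. \]
\end{Prp}
\begin{proof} We call a term {\em negligible} if it is bounded by~$C \eps \|w\| \,(\en{w} + \eps \|w\|)$. Using $\|\Lambda v\|^2 \leq \|v\|\, \|\Lambda^2 v\|$, one sees that the last sum in~\eqref{hess} and the terms involving~$\Xi$ are negligible.

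We quantize symbols by~$(\Op(\sigma) w)_n = \int e^{in\xi}\, \sigma(\bar{a}(\eps n), \xi)\, \hat{w}(\xi)\, d\xi$, with normalized measure on the torus. A sum of terms~$\la \Op(\sigma) w, \Op(\sigma') w \ra$ depends only on the kernel
\[ p(x;\xi',\xi) = \sum \sigma(\bar{a}(x),\xi')^*\; \sigma'(\bar{a}(x),\xi) \:. \]
Indeed, writing~$p = \int e^{i \eta x}\, \hat{p}(d\eta;\xi',\xi)$, the sum equals
\beq \label{form}
\iint \big\la \hat{w}(\xi+\eps \eta),\; \hat{p}(d\eta; \xi+\eps \eta, \xi)\, \hat{w}(\xi) \big\ra\, d\xi \:.
\eeq
Since~$p$ is independent of~$x$ outside a compact set, $\hat{p}$ is a Dirac mass at~$\eta=0$ plus a rapidly decaying density. Thus~\eqref{form} and the Schwarz inequality give $\|\Op(Y) v\| \leq C \|\Lambda^2 v\|$.

Now let~$p$ be the kernel of the difference between the remaining terms of~\eqref{hess} and
\beq \label{quant}
\big\| \bA v + i \Op(Y)\, v \big\|^2 + \big\| \Op(G_1)\, v + \Op(G_2)\, z \big\|^2 + c_0 \big( \|\Lambda^2 v\|^2 + \|z\|^2 \big) \:.
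\eeq
By~\eqref{sos}, it vanishes for~$\xi'=\xi$. The term~$\|\bA v\|^2$ cancels exactly. Hence the block~$p^{vv}$ is a sum of products of symbols in~$S^j$ and~$S^{j'}$ with~$j,j' \geq 1$ and~$j+j' \geq 3$. It follows that
\[ |\partial_x^\alpha p^{vv}| \leq C_\alpha\, |\xi-\xi'|\, \big( |\xi|^2 + |\xi'|^2 \big) \:, \]
where~$|\xi-\xi'|$ is the distance on the torus. The other blocks are Lipschitz, so that their $x$-derivatives are bounded by~$C_\alpha |\xi-\xi'|$. As~$|\xi-\xi'| \leq \eps |\eta|$ in~\eqref{form}, the difference is negligible. Finally, \eqref{quant} is at least~$c\, \en{w}^2$, and Young's inequality takes care of the negligible terms.
\end{proof}

\subsection{Estimates in Time Strips}
Let~$\vartheta(t)$ be smooth with bounded derivatives. Since the matrices~$E^\mu = N^{-1} A^\mu$ are symmetric, summation by parts gives the {\em energy identity}
\beq \label{enid}
\Big| 2\, \la \vartheta v, N^{-1} \bA v \ra + \eps\, \big\la v, \big( \vartheta' E^0 + \vartheta\, \partial_\mu E^\mu \big)\, v \big\ra \Big| \leq C_\vartheta\, \eps\, \|v\|\, \big( \|\Lambda v\| + \eps \|v\| \big) \:.
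\eeq
We will combine it with the inequality~$\|\Lambda v\| \leq \eps^{1/2} \|v\| + \eps^{-1/2} \|\Lambda^2 v\|$.

\begin{Prp} \label{prpthin}
There is~$\tau>0$ such that, for small~$\eps$, every~$w$ supported in a strip~$t_0 \leq \eps n^0 \leq t_0 + 2\tau$ satisfies~$\la w, \Delta_u w \ra \geq c\, \eps^2\, \|w\|^2$.
\end{Prp}
\begin{proof} Choosing~$\vartheta = (t_0-t)/\tau$ near the strip, \eqref{enid} gives~$(c/\tau - C)\, \eps \|v\| \leq C \en{w}$ for small~$\eps$, with constants independent of~$\tau$. For small~$\tau$, the negative term in Proposition~\ref{prpgarding} can therefore be absorbed.
\end{proof}

In long strips, Proposition~\ref{prpgarding} no longer gives positivity. It does show that the critical frequencies are~$|\xi| \lesssim \sqrt{\eps}$. On this scale we can use hyperbolic propagation. Let~$1_+$ denote multiplication by the characteristic function of~$\{n^0>0\}$.

\begin{Thm} {\bf{(energy estimate)}} \label{thmapriori}
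For small~$\eps$ and all~$w$ supported in~$\Sigma$,
\[ \|w\| \leq C \eps^{-2}\, \| 1_+ \Delta_u w \| \:. \]
\end{Thm}
\begin{proof} Assume the contrary. Then along a sequence~$\eps \rightarrow 0$ there are~$w$ with~$\|w\|=1$ and~$\|1_+ \Delta_u w\| = o(\eps^2)$. We may assume that the coefficients~$c^\eps$ converge in~$C^\infty$. Proposition~\ref{prpgarding} gives
\beq \label{enbound}
\en{w} \leq C \eps \:,
\eeq
and in particular~$\|v\| \rightarrow 1$. We apply~\eqref{enid} with a non-increasing~$\vartheta$ satisfying~$|\vartheta| \leq 2$ and~$\vartheta' = -1/t_1$ on~$[0,t_1]$. This shows that
\beq \label{noconc}
\limsup_{\eps \rightarrow 0} \sum_{\eps n^0 \leq t_1} |v_n|^2 \leq C\, t_1 \qquad \text{for every~$t_1 \in (0,1)$} \:.
\eeq

{\em Step 1: The semiclassical equations.} Set~$h=\sqrt{\eps}$ and~$Z=z/\eps$. We identify lattice functions isometrically with functions in~$L^2(\R^{1+d})$ whose Fourier transform is supported in~$[-\pi/\eps, \pi/\eps]^{1+d}$ (cf.~\cite{macia}). Then~$\xi = h \zeta$, so that
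\[ D_\mu = \Op_h \big( 1-e^{-ih\zeta_\mu} \big) \qquad \text{and} \qquad \Dc_\mu = \Op_h(i \sin h \zeta_\mu) \:. \]
We write~$f \approx g$ if~$\Op_h(\chi)(f-g) \rightarrow 0$ in~$L^2$ for all~$\chi(t,\zeta)$ in~$C^\infty_0(\R^+ \times \R^{1+d})$. After such a cutoff, multiplication by one of our coefficients on the lattice and in the continuum agree up to~$O(\eps^\infty)$. Moreover, we may expand the differences in powers of~$h$.

We divide~\eqref{hess} by~$\eps^2$ and insert~$z=\eps Z$, $z'=\eps Z'$. A term with prefactor~$\eps^e$, weights~$j,j'$ and~$l \in \{0,1,2\}$ variables of type~$z$ is of order~$h^{2e+j+j'+l-4}$. In the two sums, this exponent is negative only for the terms of the first sum with~$l=0$ and~$j+j'=3$. Their leading symbols add up to~$h^{-1} H^{(3)}(\zeta)$, because~$\Delta^{vv}_a = H_a + O(|\xi|^4)$. For~$l=2$ the exponent is positive. Hence
\begin{align}
K Z &\approx \Op_h(r)\, v \:, \label{sc1} \\
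\D^* \D v + h^{-1} \Op_h \big( H^{(3)} \big)\, v &\approx \Op_h(r)\, v + \Op_h(r)\, Z \:. \label{sc2}
\end{align}
Here and below, $r$ stands for various symbols which are independent of~$h$, locally Lipschitz in~$\zeta$, smooth in~$x$, and independent of~$x$ outside a compact set. We use~\eqref{sc1} to eliminate~$Z$.

{\em Step 2: Reduction to first order.} Set~$y := \D v + \Op_h(iY_0)\, v$, which is bounded in~$L^2$ by~\eqref{enbound}. The symbol~$Y_0$ has Lipschitz first derivatives in~$\zeta$, which suffices for the composition formula to first order. Since~$\D = h^{-1} \Op_h(iA) + \Xi$, the relation~\eqref{Y0} gives
\[ \D^* \Op_h(iY_0)\, v + \Op_h(-iY_0^*)\, \D v \approx h^{-1} \Op_h \big( H^{(3)} \big)\, v + \Op_h(r)\, v \:. \]
Thus the singular term in~\eqref{sc2} disappears, and~$\D^* y \approx \Op_h(r)\, v + \Op_h(r)\, y$. Recalling that~$A^\mu = N E^\mu$, we see that the pair~$\Phi := (v, N^T y)$ satisfies
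\beq \label{firstorder}
E^\mu(\bar{a})\, \partial_\mu \Phi \approx \Op_h(r)\, \Phi \:.
\eeq

{\em Step 3: Propagation.} Let~$\mu$ be a defect measure of~$\Phi$ in the region~$t>0$. We add one point at spatial infinity by admitting test symbols which are independent of~$\vec{x}$ for large~$|\vec{x}|$; the construction in~(T3) is unchanged. The positive measure~$\mathfrak{m} := \tr(E^0 \mu)$ is supported in~$t \leq T+\delta$. Indeed, $v$ and~$\bA v$ are supported within a distance~$O(\eps)$ of~$\Sigma$, and~$\D v \approx \eps^{-1} \bA v + \Xi v$.

Let~$\phi(t,\zeta)$ be a real test function supported in~$t>0$, $|\zeta| \leq R$. We pair~\eqref{firstorder} with the Weyl quantization of~$\phi$ applied to~$\Phi$ and take the real part. By the symmetry of the~$E^\mu$, the left side becomes a commutator plus a bounded term. Twice its leading symbol is
\[ -(\partial_t \phi)\, E^0 + (\partial_{\zeta_\nu} \phi)\, (\partial_\nu E^\mu)\, \zeta_\mu - \phi\, \partial_\mu E^\mu \:. \]
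In the limit we obtain
\beq \label{transport}
\int \partial_t \phi\; d\mathfrak{m} \leq C_0 \int |\zeta|\, |\partial_\zeta \phi|\; d\mathfrak{m} + C_R \int |\phi|\; d\mathfrak{m} \:,
\eeq
where~$C_0$ does not depend on~$R$. We choose
\[ \phi = \vartheta(t)\, e^{\lambda t}\, \psi \big( e^{-2C_0 t}\, |\zeta|^2 \big) \:. \]
Here~$\psi \geq 0$ is non-increasing with compact support in~$[0,\infty)$, and~$\vartheta \in C^\infty_0(\R^+)$ is non-negative and non-decreasing on~$(0,T+2\delta]$. On the support of~$\mathfrak{m}$ we have $\partial_t \phi \geq \lambda \phi + C_0 |\zeta|\, |\partial_\zeta \phi|$. For large~$\lambda$, \eqref{transport} therefore implies~$\int \phi\, d\mathfrak{m}=0$. Since~$\vartheta$ and~$\psi$ are arbitrary, $\mu=0$.

Thus the mass of~$v$ in the region~$t \geq t_1$, $|\zeta| \leq R$ tends to zero. By~\eqref{enbound}, the mass in~$|\zeta|>R$ is at most~$C R^{-4}$. Together with~\eqref{noconc}, this contradicts~$\|v\| \rightarrow 1$.
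\end{proof}

\section{The Nonlinear Cauchy Problem} \label{seccauchy}
\subsection{Statement of the Main Theorem}
\begin{Def} \label{defmacro}
A family of configurations is {\bf macroscopic} if
\[ u^\eps_n = \big( a^\eps(\eps n),\, \eps \beta^\eps(\eps n) \big) \qquad \text{with} \qquad a^\eps, \beta^\eps = O(1) \:, \]
where~$a^\eps$ takes values in a fixed compact subset of~$\A$. Its {\bf Cauchy data} are the values of~$a$ and~$\eps^{-1} D_0 a$ on the cells with~$n^0=0$.

A {\bf lens-shaped region} for~$\bar{a}$ over an open set~$U \subset \R^d$ is a set $L=\{0 \leq t < \sigma(\vec{x})\}$. Here~$\sigma \leq T$ is smooth, $\{\sigma \geq 0\}$ is a compact subset of~$U$, and~$E^0(\bar{a}) - E^j(\bar{a})\, \partial_j \sigma$ is positive definite on~$\overline{L}$.
\end{Def} \noindent
These notions are not affected by the substitution of Lemma~\ref{lemmaexpand}.

\begin{Thm} \label{thmmain}
Consider a non-degenerate hyperbolic family of vacua. Let $\bar{a} : [0,T] \times \R^d \rightarrow \A$ be a smooth solution of~\eqref{qlin} which is constant outside a compact set. Let
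\beq \label{data}
a_0^\eps = \bar{a}(0,.) + O(\eps) \qquad \text{and} \qquad a_1^\eps = \partial_t \bar{a}(0,.) + O(\eps) \:,
\eeq
where the error terms are arbitrary but supported in a fixed compact set. Then for small~$\eps$ there is a macroscopic family~$u^\eps$, with~$a^\eps = \bar{a} + O(\eps)$ for~$0 \leq t \leq T$, which has the following properties.
\begin{itemize}[leftmargin=2.5em]
\item[\rm(a)] {\bf Existence.} The Cauchy data of~$u^\eps$ are exactly~$(a_0^\eps, a_1^\eps)$. The measure~$\rho^\eps := \rho[u^\eps]$ satisfies the weak EL equations exactly in all cells with~$0 < \eps n^0 \leq T$. Moreover, for every compact~$\mathscr{K} \subset \F$ there is~$R$ such that, for small~$\eps$ and~$R < n^0 \leq T/\eps$, the function~$\ell$ of~$\rho^\eps$ is non-negative on~$\mathscr{K}+n$ and vanishes there precisely on~$\supp \rho^\eps$.
\item[\rm(b)] {\bf Minimality.} There is~$\tau>0$, independent of~$\eps$, with the following property. Take finitely many atoms~$m\, \delta_x$ of~$\rho^\eps$ whose times~$\eps n^0$ lie in a subinterval of~$(0,T]$ of length~$\tau$. Replace each of them by a measure supported within distance~$\eps^3$ of~$x$, with mass within~$\eps^3$ of~$m$. Then the resulting measure~$\tilde{\rho}$ satisfies~$\J_{\rho^\eps}(\tilde{\rho}-\rho^\eps)>0$, unless~$\tilde{\rho}=\rho^\eps$.
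\item[\rm(c)] {\bf Uniqueness and finite propagation speed.} Let~$\tilde{u}^\eps$ be any macroscopic family which solves the weak EL equations for~$0<\eps n^0 \leq T$. Assume that its Cauchy data agree with those of~$u^\eps$ up to~$O(\eps^\infty)$ over an open set~$U$. Then~$\tilde{u}^\eps - u^\eps = O(\eps^\infty)$ on the compact subsets of every lens-shaped region over~$U$.
\end{itemize}
\end{Thm} \noindent
By~(T1), any smooth~$\bar{a}(0,.)$ which is constant outside a compact set is admissible, with any~$T$ below the lifespan of its solution. For~$U=\R^d$ the lens-shaped regions cover~$[0,T) \times \R^d$. The EL equations are of second order in the limit, and the second condition in~\eqref{data} selects the solutions whose macroscopic action attains its minimum zero.

\subsection{Approximate Solutions}
We evaluate the gradient of~\eqref{Wsquare} on a macroscopic family~$(a, \eps \beta)$, regarding the result as a function of~$x \in \R^{1+d}$. Each summation by parts gains a factor~$\eps$. Therefore a remainder contributes~$O(\eps^3)$ to the $a$-component and~$O(\eps^2)$ to the $b$-component, and
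\beq \label{expansion}
\begin{split}
\eps^{-2}\, \E^a &= \mathscr{P}(a) + \tfrac{1}{2}\, \la \beta, \partial K(a)\, \beta \ra + \eps\, \mathscr{R}^a \:, \\
\eps^{-1}\, \E^b &= K(a)\, \beta + \eps\, \mathscr{R}^b \:.
\end{split}
\eeq
By Taylor's formula, $\mathscr{R}^a$ and~$\mathscr{R}^b$ agree up to any given order in~$\eps$ with smooth functions of~$\eps$ and of finitely many derivatives of~$(a,\beta)$ at~$x$. In particular, they change by~$O(\eps^k)$ wherever~$(a,\beta)$ does. The operator~$\mathscr{P}$ is the EL operator of~$\frac{1}{2} |A^\mu(a) \partial_\mu a|^2$. It has the form
\beq \label{P}
\mathscr{P}(a) = -E^\mu(a)\, \partial_\mu y + \Gamma(a, \partial a)\, y \:, \qquad y := (N^T N E^\mu)(a)\; \partial_\mu a \:,
\eeq
with a smooth matrix~$\Gamma$. It vanishes at~$\bar{a}$, where its linearization is~$\D^* \D$.

\begin{Lemma} \label{lemmaapprox}
There is a family~$u$ of the form~\eqref{background} with Cauchy data~$(a_0^\eps, a_1^\eps)$ such that~$\|1_\Sigma\, \E(u)\| = O(\eps^\infty)$.
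\end{Lemma}
\begin{proof} We work on~$-\delta \leq t \leq T+3\delta$. Suppose that for~$(a,\beta) = (\bar{a},0)+O(\eps)$, the right sides of~\eqref{expansion} and the errors in the Cauchy data are~$O(\eps^k)$. For~$k=1$ this holds with~$(a,\beta)=(\bar{a},0)$. After Taylor expansion, we write these quantities as~$\eps^k (f^a, f^b)$ and~$\eps^k (g_0,g_1)$, up to~$O(\eps^{k+1})$. We solve
\[ \D^* \D v_k = -f^a \:, \qquad (v_k, \partial_t v_k)|_{t=0} = -(g_0,g_1) \:, \qquad K(\bar{a})\, z_k = -f^b \:. \]
The first equation amounts to two successive linear symmetric hyperbolic systems. By~(T1), the functions~$v_k$ and~$z_k$ are~$O(1)$, and they are supported in a cone~$|\vec{x}| \leq R + C|t|$ independent of~$k$. Adding~$\eps^k (v_k,z_k)$ to~$(a,\beta)$ improves all errors to~$O(\eps^{k+1})$.

Now we sum the corrections up to an order~$k(\eps)$. We let~$k(\eps) \rightarrow \infty$ so slowly that~$\eps^{1/2} \|(v_k,z_k)\|_{C^k} \leq 2^{-k}$ for all~$k \leq k(\eps)$. The sum differs from the $k^\text{th}$ approximation by~$O(\eps^k)$ for every~$k$, so that its errors are~$O(\eps^\infty)$. Adding an $O(\eps^\infty)$-function which is affine in~$t$, we make the Cauchy data exact. Finally, we cut off all corrections outside~$-\delta/2 \leq t \leq T+2\delta$.
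\end{proof}

\subsection{Existence and Minimality}
\begin{proof}[Proof of Theorem~\ref{thmmain}~(a)]
Let~$u$ be the family of Lemma~\ref{lemmaapprox}. By Theorem~\ref{thmapriori}, the operator~$\mathscr{B} := 1_+ \Delta_u$ on~$\ell^2(\Sigma)$ is bounded from below by~$c\, \eps^2$. Hence $\mathscr{G} := \mathscr{B} (\mathscr{B}^* \mathscr{B})^{-1}$ satisfies
\[ 1_\Sigma\, \Delta_u\, \mathscr{G} = 1 \qquad \text{and} \qquad \|\mathscr{G}\| \leq C \eps^{-2} \:, \]
and its range vanishes for~$n^0 \leq 0$. Write~$\E(u+w) = \E(u) + \Delta_u w + \mathscr{Q}(w)$. Since~$W$ is smooth and~$\ell^2 \subset \ell^\infty$, we have~$\|\mathscr{Q}(w)-\mathscr{Q}(w')\| \leq C (\|w\|+\|w'\|)\, \|w-w'\|$ for small~$w,w'$. Thus
\[ f \mapsto -1_\Sigma \big( \E(u) + \mathscr{Q}(\mathscr{G} f) \big) \]
is a contraction of the ball of radius~$\eps^5$ in~$\ell^2(\Sigma)$. Its fixed point has norm~$O(\eps^\infty)$. The configuration~$u^\eps := u + \mathscr{G} f$ solves~$\E(u^\eps)=0$ on~$\Sigma$ and has the same Cauchy data as~$u$. Interpolating~$\mathscr{G} f$ with bump functions of width~$\eps$ gives a smooth $O(\eps^\infty)$-function, so that~$u^\eps$ is macroscopic.

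On~$\mathscr{K}+n$, the function~$\ell$ of~$\rho^\eps$ is uniformly close to~$\ell_{\bar{a}(\eps n)}$, and near the atoms it is $C^2$-close. By Definition~\ref{defnondeg}~(i), it is strictly convex in small coordinate balls around the atoms and positive elsewhere. If~$R<n^0 \leq T/\eps$, then~$\ell$ and its derivative vanish at the atom of~$\rho^\eps$ in each such ball meeting~$\mathscr{K}+n$. The last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}~(b)]
Let~$\hat{\rho}$ be obtained from~$\tilde{\rho}$ by concentrating each of the new measures at its barycenter in a chart. Then~$\hat{\rho} = \rho[u^\eps+w]$, where~$\sup |w_n| \leq C \eps^3$ and~$w$ is supported in a strip of width~$\tau+\eps$. Taylor's formula and Proposition~\ref{prpthin} give
\[ \J_{\rho^\eps}(\hat{\rho}-\rho^\eps) \geq \big( c\, \eps^2 - C \eps^3 \big)\, \|w\|^2 \:. \]
Let~$\sigma_i^2 \leq C \eps^6$ be the variances of the new measures. Near each atom, $\tilde{\rho}-\hat{\rho}$ annihilates affine functions, and the function~$\ell$ of~$\hat{\rho}$ is uniformly convex. Expanding~$\L$ to second order in each argument and using that its range is compact, we obtain
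\[ \J_{\hat{\rho}}(\tilde{\rho}-\hat{\rho}) \geq c \sum\nolimits_i \sigma_i^2 - C \sum\nolimits_i \sigma_i^4 \:. \]
The two left sides add up to~$\J_{\rho^\eps}(\tilde{\rho}-\rho^\eps)$. This sum is therefore positive unless~$w$ and all~$\sigma_i$ vanish.
\end{proof}

\subsection{Uniqueness and Finite Propagation Speed}
\begin{proof}[Proof of Theorem~\ref{thmmain}~(c)]
We omit the superscript~$\eps$. An $O(1)$-family which is~$O(\eps^\infty)$ at the lattice points of a ball or half ball is~$O(\eps^\infty)$, with all derivatives, on every smaller closed ball or half ball. This follows by polynomial interpolation of arbitrarily high degree from neighboring lattice points. Hence, for both families, the right sides of~\eqref{expansion} are~$O(\eps^\infty)$ for~$0 \leq t \leq T$. In particular, $\beta$ and~$\tilde{\beta}$ are~$O(\eps)$ there. Likewise, the difference~$v := \tilde{a}-a$ satisfies
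\beq \label{vinit}
v(0,.) = O(\eps^\infty) \qquad \text{and} \qquad v(-\eps,.) = O(\eps^\infty) \qquad \text{locally in~$U$} \:.
\eeq

Let~$L$ be a lens-shaped region over~$U$. We assume that~$v$ and~$\tilde{\beta}-\beta$ are~$O(\eps^k)$ on compact subsets of~$L$, which is true for~$k=0$. We shall show the same for~$k+\frac{1}{2}$.

Subtracting the equations~\eqref{expansion} for the two families gives
\[ \tilde{\beta}-\beta = O(\eps^{k+1}) \qquad \text{and} \qquad \mathscr{P}(\tilde{a}) - \mathscr{P}(a) = O(\eps^{k+1}) \:. \]
Define~$y$ and~$\tilde{y}$ by~\eqref{P}, and set~$\Phi = (v, \tilde{y}-y)$. Since~$a=\bar{a}+O(\eps)$, we have~$y=O(\eps)$. Consequently, the terms~$(E^\mu(a)-E^\mu(\bar{a}))\, \partial_\mu \Phi$ and~$(\Gamma(\tilde{a},\partial \tilde{a}) - \Gamma(a,\partial a))\, y$ are~$O(\eps^{k+1})$. Subtracting both relations in~\eqref{P} for the two families, we thus obtain the pointwise inequality
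\[ \big| E^\mu(\bar{a})\, \partial_\mu \Phi \big| \leq C\, |\Phi| + C \eps^{k+1} \]
on compact subsets of~$L$. A Taylor expansion of~\eqref{vinit} about~$t=0$ to high order gives $\partial_t v(0,.) = O(\eps^{k+1})$. Hence~$\Phi = O(\eps^{k+1})$ at~$t=0$.

We integrate~$\partial_\mu ( e^{-\lambda t} \la \Phi, E^\mu(\bar{a}) \Phi \ra)$ over~$\{0 \leq t \leq \sigma(\vec{x}) - t_1\}$, where~$t_1>0$ is arbitrary and~$\lambda$ is large. By Definition~\ref{defmacro}, the future boundary gives a non-negative contribution. It follows that the $L^2$-norm of~$\Phi$ over this set is at most~$C \eps^{k+1}$. All derivatives of~$v$ are bounded uniformly in~$\eps$. Sobolev interpolation therefore gives $v=O(\eps^{k+1/2})$ on compact subsets of~$L$, which completes the induction.
\end{proof}

\section{Discussion and Outlook} \label{secoutlook}
We first show that our hypotheses hold for a large class of interacting systems.

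\begin{Example} {\bf{(conservation laws)}} \label{example} {\em
A system~$\partial_\mu f^\mu(a)=0$ with a strictly convex entropy is symmetric hyperbolic in the entropy variables, with~$E^\mu = Df^\mu$ (see~\cite{friedrichslax}). Assume that its multiplicities are constant, as is the case for the compressible Euler equations. Let~$\A$ be a convex, relatively compact open set of states. We regard it as a subset of a flat torus~$\mathbb{T}^p$, to which we extend the~$f^\mu$ smoothly, and we choose an embedding~$\iota : \mathbb{T}^p \rightarrow \R^{2p}$.

Let~$\F = \Z^{1+d} \times \mathbb{T}^p$. For a measure~$\rho$ we denote its restriction to~$\{n\} \times \mathbb{T}^p$ by~$\rho_n$, its mass there by~$m_n$, and set~$[f]_n = \int f\, d\rho_n$. We define the Lagrangian as the kernel of the quadratic expression
\begin{align*}
\mathcal{S}(\rho) = \sum_n \bigg( & m_n^2 + C \Big( \sum_{n' \in \{0,1,2\}^{1+d}} m_{n+n'} \Big)^2 + \big| \Dc_\mu [f^\mu]_n \big|^2 + \big| \Lambda^2 [\iota]_n \big|^2 \\
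& + \iint |\iota(\alpha)-\iota(\alpha')|^2\, d\rho_n(\alpha)\, d\rho_n(\alpha') \bigg) \:.
\end{align*}
It is smooth. For large~$C$, it is positive for cells of distance at most two in the maximum norm and zero otherwise. Set~$\rho_a = \sum_n \delta_{(n,a)}$ and~$\s = 1 + 9^{1+d}\, C$. Then~$\ell_a(n,\alpha) = |\iota(\alpha)-\iota(a)|^2$. Moreover, $2 \J_{\rho_a}(\rho-\rho_a)$ is the above sum with~$m$ replaced by~$m-1$ in the first two terms. Thus every~$\rho_a$ is a minimizer. With~$b=m-1$,
\begin{align*}
\la w, \Delta_a(\xi)\, w \ra &= \Big( 1 + C\, \Big| \sum\nolimits_{n'} e^{in'\xi} \Big|^2 \Big)\, |z|^2 + \big| \sin \xi_\mu\, (E^\mu v + f^\mu z) \big|^2 \\
&\quad + \Lambda(\xi)^4\, |D\iota\, v + \iota\, z|^2 \:.
\end{align*}
Hence the family is non-degenerate, and it is hyperbolic with~$H^{(2)}(\xi) = (E^\mu \xi_\mu)^2$. By Theorem~\ref{thmmain}, the smooth solutions of the conservation law are limits of exact solutions of the EL equations.
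} \hfill $\Diamond$
\end{Example}

This example also answers two questions raised in~\cite[Section~6]{linhyp}, as far as general causal variational principles are concerned. First, the Lagrangian defines a causal structure of its own, in which~$x$ and~$y$ are timelike separated if~$\L(x,y)>0$. In the example this structure is the same for all fluxes, whereas the wave speeds are arbitrary. Thus it does not determine the cones of propagation. Second, adding~$\sum_{n,\mu} |D_\mu [\iota]_n|^2$ to the action (and increasing~$C$) gives non-degenerate minimizers without long waves. So minimality alone does not imply hyperbolicity. What it does, by our results, is to turn hyperbolicity of long linear waves into a nonlinear evolution.

\begin{Remark} {\em
We could not have started from the hyperbolicity condition of~\cite[Definition~3.3]{linhyp}. In a discrete space-time, a lens-shaped region~$L$ in the sense of that paper is a finite set. Hence every jet~$\mathfrak{u}$ satisfies~$|\la \mathfrak{u}, \Delta \mathfrak{u} \ra(x)| \leq C_\mathfrak{u} \|\mathfrak{u}(x)\|^2$ on~$L$. That condition and the energy identity~\cite[Lemma~3.2]{linhyp} then imply that the surface layer inner product satisfies~$|\frac{d}{dt} (\mathfrak{u},\mathfrak{u})^t| \leq C'_\mathfrak{u}\, (\mathfrak{u},\mathfrak{u})^t$. It follows that all test jets with zero final data vanish on~$L$, so that the inhomogeneity drops out of the weak Cauchy problem.
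} \hfill $\Diamond$
\end{Remark}

Several problems remain open. We assumed the vacua to be discrete and periodic, and the characteristics to have constant multiplicities. Gauge freedom would in general violate the non-degeneracy condition, and~\eqref{qlin} has no source terms. Both issues would have to be addressed in order to reach the Einstein or Yang-Mills equations. Our uniqueness statement concerns macroscopic families and holds modulo~$O(\eps^\infty)$, and we make no statement beyond the formation of shocks. Finally, it is not known whether the causal action of causal fermion systems has a non-degenerate hyperbolic family of vacua.

\begin{thebibliography}{99}
\bibitem{burq} N.~Burq, \emph{Semi-classical estimates for the resolvent in nontrapping geometries}, Int. Math. Res. Not. (2002), 221--241.
\bibitem{linhyp} C.~Dappiaggi and F.~Finster, \emph{Linearized fields for causal variational principles: Existence theory and causal structure}, arXiv:1811.10587, Methods Appl. Anal. \textbf{27} (2020), 1--56.
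\bibitem{eming} W.~E and P.~Ming, \emph{Cauchy-Born rule and the stability of crystalline solids: static problems}, Arch. Ration. Mech. Anal. \textbf{183} (2007), 241--297.
\bibitem{cfs} F.~Finster, \emph{The Continuum Limit of Causal Fermion Systems}, arXiv:1605.04742, Springer, 2016.
\bibitem{perturb} F.~Finster, \emph{Perturbation theory for critical points of causal variational principles}, arXiv:1703.05059.
\bibitem{minkowski} F.~Finster, \emph{Solving the linearized field equations of the causal action principle in Minkowski space}, arXiv:2304.00965.
\bibitem{curved} F.~Finster and P.~Fischer, \emph{The continuum limit analysis of causal fermion systems for curved spacetimes}, arXiv:2605.30199.
\bibitem{cauchy} F.~Finster and A.~Grotz, \emph{On the initial value problem for causal variational principles}, arXiv:1303.2964, J. Reine Angew. Math. \textbf{725} (2017), 115--141.
\bibitem{intro} F.~Finster, S.~Kindermann and J.-H.~Treude, \emph{Causal Fermion Systems: An Introduction to Fundamental Structures, Methods and Applications}, arXiv:2411.06450, Cambridge University Press.
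\bibitem{jet} F.~Finster and J.~Kleiner, \emph{A Hamiltonian formulation of causal variational principles}, arXiv:1612.07192, Calc. Var. Partial Differential Equations \textbf{56}:73 (2017).
\bibitem{kraus} F.~Finster and M.~Kraus, \emph{Construction of global solutions to the linearized field equations for causal variational principles}, arXiv:2210.16665.
\bibitem{einstein} F.~Finster and C.~Krpoun, \emph{A geometric derivation of the Einstein equations from the causal action principle}, arXiv:2607.13871.
\bibitem{lottner} F.~Finster and M.~Lottner, \emph{Elliptic methods for solving the linearized field equations of causal variational principles}, arXiv:2111.08261.
\bibitem{support} F.~Finster and D.~Schiefeneder, \emph{On the support of minimizers of causal variational principles}, Arch. Ration. Mech. Anal. \textbf{210} (2013), 321--364.
\bibitem{friedrichs} K.O.~Friedrichs, \emph{Symmetric hyperbolic linear differential equations}, Comm. Pure Appl. Math. \textbf{7} (1954), 345--392.
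\bibitem{friedrichslax} K.O.~Friedrichs and P.D.~Lax, \emph{Systems of conservation equations with a convex extension}, Proc. Nat. Acad. Sci. U.S.A. \textbf{68} (1971), 1686--1688.
\bibitem{friesecke} G.~Friesecke and F.~Theil, \emph{Validity and failure of the Cauchy-Born hypothesis in a two-dimensional mass-spring lattice}, J. Nonlinear Sci. \textbf{12} (2002), 445--478.
\bibitem{gmmp} P.~G\'erard, P.A.~Markowich, N.J.~Mauser and F.~Poupaud, \emph{Homogenization limits and Wigner transforms}, Comm. Pure Appl. Math. \textbf{50} (1997), 323--379.
\bibitem{glr} I.~Gohberg, P.~Lancaster and L.~Rodman, \emph{Matrix Polynomials}, Academic Press, 1982.
\bibitem{kato} T.~Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Ration. Mech. Anal. \textbf{58} (1975), 181--205.
\bibitem{kreiss} H.-O.~Kreiss, \emph{On difference approximations of the dissipative type for hyperbolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 335--353.
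\bibitem{macia} F.~Maci\`a, \emph{Wigner measures in the discrete setting: high-frequency analysis of sampling and reconstruction operators}, arXiv:math/0307313.
\bibitem{ortner} C.~Ortner and F.~Theil, \emph{Justification of the Cauchy-Born approximation of elastodynamics}, arXiv:1202.3858, Arch. Ration. Mech. Anal. \textbf{207} (2013), 1025--1073.
\bibitem{strang} G.~Strang, \emph{Accurate partial difference methods II. Non-linear problems}, Numer. Math. \textbf{6} (1964), 37--46.
\bibitem{zworski} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics, vol.~138, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
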